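# Intermittency of Two-Dimensional Vortex-like Defects at Finite Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study high-order dynamical correlations in the lattice Coulomb gas with hopping, creation and annihilation of defects. In the lowest order in the fugacity, Lebedev found that they are produced by one large pair, so that correlation functions of the circulation scale as $r^{4-2\beta}$ whatever their order. We prove this law for the quantized (smoothed and rounded) circulation in the full interacting gas. The proof covers every coupling $\beta>2$ at fixed small fugacity and is uniform in the volume. The error in the exponent is bounded independently of the order and can be made to vanish with the fugacity. For $m$ separated loops we prove, up to similar errors, that simultaneous correlations are at most $r^{-m(\beta-2)}$, whereas non-simultaneous ones reach $r^{4-2\beta}$.

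## Introduction

Vortices and disclinations in thin films behave as a two-dimensional Coulomb gas. Below the Berezinskii–Kosterlitz–Thouless transition they are bound in pairs of all sizes [1,2]. The linear response of the pairs was worked out in Ref. [3]. Their higher correlations are of interest for local noise magnetometry, which has been proposed as a probe both of the transition and of non-Gaussian noise [4].

These correlations were examined by Lebedev [5]. He evaluated the contribution of a single pair passing through all the observation points and found that it exceeds the normal, factorized contribution. In particular, the circulation around a loop of size $r$ has correlation functions proportional to $r^{4-2\beta}$ in every even order. The calculation keeps the leading order in the fugacity. Small pairs are absorbed into renormalized constants, and the many-pair terms and the correction to the mobility are estimated dimensionally. Validity of the law beyond this approximation was left as an expectation.

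Non-perturbative results are available in statics. They include the existence of the dipole phase [6,7], critical exponents at small fugacity [8], the multipole structure of the dilute gas [9], and sharp asymptotics for the Villain model [10]. They say nothing about unequal times, and we know of no treatment of the dynamical intermittency that goes beyond Ref. [5].

Here we give such a treatment, with no expansion in the fugacity. The fugacity is kept fixed as $r\to\infty$, so a large pair moves through a medium of finite density. Its members can annihilate with members of small pairs and be replaced by their partners any number of times. We prove that the order-independent exponent survives. We also prove that non-simultaneous correlations exceed simultaneous ones by a power of $r$.

The reasoning is the following. Deleting isolated neutral groups scale by scale, we are left with a few dressed charges. Each of them costs a factor $r^{2-\beta}$, and neutrality requires at least two. Detailed balance prevents them from moving faster than diffusively. On the other hand, the small pairs leave enough room for a large pair to recombine in about the diffusion time. While doing so, it passes through many loops at no further cost.

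Section I defines the model and states the results. The deletion procedure is constructed in Section II, and the motion of large pairs is treated in Section III. The correlation functions are found in Section IV. Section V discusses the scope of the results. Several estimates are collected in the Appendices.

## I. Basic Relations

The defects occupy sites of a periodic $L\times L$ square lattice, whose spacing is the core size. A configuration is a set of charges $q_x\in\{0,\pm1\}$ with $\sum_x q_x=0$. The Gibbs distribution is

$$\mu(q)=Z^{-1}\prod_x\kappa(q_x)\,e^{-2\pi\beta(q,Gq)},\qquad \kappa(0)=1,\quad\kappa(\pm1)=y, \tag{1.1}$$

with $\kappa=0$ on other integers. Here $y$ is the bare fugacity, $G$ is the inverse of minus the lattice Laplacian, and $(f,q)=\sum_xf(x)q_x$. We use the standard asymptotics, uniform in $L$,

$$(v,Gv)=\pi^{-1}\ln|x-z|+O(1),\qquad v=\delta_x-\delta_z,\quad x\ne z. \tag{1.2}$$

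An isolated pair thus has a weight of order $y^2|x-z|^{-2\beta}$, as in Ref. [5].

Below, $\|\nabla f\|^2$ is the sum of squared differences of $f$ over bonds, and $q(g)$ is the total charge of a set $g$. The disc of radius $s$ about $x$ is $B(x,s)$, and $B(s)=B(0,s)$. The letter $C$ denotes constants depending at most on $\beta$.

### A. Dynamics

The elementary move is $q\to q'=q+\delta_x-\delta_{x'}$, where $x,x'$ are neighbors and $q'$ is an allowed configuration. It describes hopping, creation and annihilation. The rates are arbitrary, subject to

$$c(q,q')\le1,\qquad \mu(q)c(q,q')=\mu(q')c(q',q). \tag{1.3}$$

In one of the statements we also require, with some fixed $c_0>0$,

$$c(q,q')\ge c_0\min\{1,\mu(q')/\mu(q)\}. \tag{1.4}$$

The Metropolis and heat-bath rates satisfy both conditions. Averages $\langle\dots\rangle$ and probabilities $P$ refer to the stationary process.

Suppose an event $E$ depends only on the charges in a disc of radius $s\geq1$. By Eq. (1.3), the mean rate of jumps entering $E$ is at most $Cs^2P(E)$. Therefore

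$$P(E\text{ occurs at some }t\le\tau)\le(1+Cs^2\tau)P(E). \tag{1.5}$$

### B. Quantized circulation

Let $Q(t,x,s)$ be the charge inside $B(x,s)$, that is, the circulation in units of $2\pi$. It is contaminated by small pairs straddling the loop. Numerical work suppresses such pairs by coarse-graining [11]. In the same spirit, we average over the radius and round:

$$\Gamma(t,x)=\frac1{\eta\ln r}\int_r^R\frac{ds}{s}\,Q(t,x,s),\qquad R=r^{1+\eta},$$

$$N(t,x)=\text{the integer nearest to }\Gamma(t,x). \tag{1.6}$$

We write $N(t)=N(t,0)$. For $m$ loops with centers at least $3R$ apart we put

$$K_m=\langle N^2(t_1,x_1)\cdots N^2(t_m,x_m)\rangle .$$

Fix $\beta>2$, a positive $\eta<\eta_0(\beta)$ and $m\ge1$. Then there is $y_*(\beta,\eta,m)>0$ such that the following holds at every fixed $0<y\le y_*$, for large $r$, uniformly in $L\ge r^2$. The symbol $O(\eta)$ means a quantity bounded in modulus by $C\eta$.

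**(a)** *For every $n\ge1$ and all $t_1,\dots,t_{2n}\in[0,r^2]$,*

$$\Psi_{2n}=\langle N(t_1)\cdots N(t_{2n})\rangle=r^{4-2\beta+O(\eta)}. \tag{1.7}$$

*Neither $y_*$ nor $C$ depends on $n$, although the threshold for $r$ may. The same estimate holds for the probability that $N(t)=1$ throughout $[0,r^2]$, and for the probability that $N(t)\neq0$ at some time in this interval.*

**(b)** *If all the times lie in $[0,r^2]$, in particular if they coincide, then*

$$K_m\le r^{-m(\beta-2)+O(m\eta)}. \tag{1.8}$$

**(c)** *Under the condition (1.4), the supremum over centers and times is*

$$\sup K_m=r^{4-2\beta+O(m\eta)}. \tag{1.9}$$

*This order is reached with $|x_i|\le r^{1+3\eta}$ and $0\le t_i\le r^{2+O(\eta)}$.*

In the proofs the parameters are chosen in a definite order. First $\eta$ is taken small, and we put

$$\gamma=(1-3\eta)\beta-2>0,\qquad A=(m+1)\beta+5 .$$

Next an initial length $\ell_0$ is taken large, then $y_*$ small, and finally $r$ large. By $\omega$ we denote a number tending to zero as $\ell_0\to\infty$.

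## II. Renormalization

The construction of this section is a probabilistic variant of the Fröhlich–Spencer expansion [6,7]. From that work we borrow test potentials that are constant on smaller neutral clusters. The geometry of isolated groups follows the sparse-set arguments of Gács and of Ref. [12].

### A. Deletion of neutral groups

Introduce scales $\ell_{k+1}=\Lambda_k\ell_k$, where $\Lambda_k=\ell_k^\eta$, for as long as $\ell_{k+1}\le L$. Put

$$a_k=(1-2\eta)\beta\ln\Lambda_k,\qquad p_k=\sum_{Q\ne0}e^{-a_kQ^2}\le3\Lambda_k^{-(1-2\eta)\beta}. \tag{2.1}$$

Let $\xi_x$ and $\xi_{k,x}$ be independent variables, uniform on $[0,1]$. They are independent of the gas and constant in time. Probabilities now include an average over $\xi$.

The set $S_0$ consists of the sites with $q_x\ne0$ or $\xi_x\le2y$. A *$k$-group* is a nonempty set $g\subset S_k$ with

$$\operatorname{diam}g\le\ell_k,\qquad \operatorname{dist}(g,S_k\setminus g)>\ell_{k+1}/20 .$$

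Different $k$-groups are disjoint. Let $x_g$ be the first site of $g$ in a fixed ordering. We obtain $S_{k+1}$ from $S_k$ by deleting each $k$-group with $q(g)=0$ and $\xi_{k,x_g}>p_k$. A neutral group is thus occasionally kept. This is what will preserve positive definiteness.

The dressed charge $q^{(k)}$ is the restriction of $q$ to $S_k$, and $W_k(f)=(f,q^{(k)})$.

The procedure conserves charge and is local. By induction, whether $x\in S_k$ is determined by $q$ and $\xi$ in $B(x,\ell_k/5)$. Consequently, a change of $q_x$ at one site changes $S_k$ and $q^{(k)}$ only in $B(x,\ell_k/5)$, and the total change of $q^{(k)}$ equals the change of $q_x$.

### B. Test potentials

Put $b_k=\ell_{k+1}\Lambda_k^{-\eta}$. We define a map $\pi_k$ of the continuous torus, acting radially about the center $x_g$ of each $k$-group. It collapses $B(x_g,2b_k)$ to the center and stretches the radii $[2b_k,\ell_{k+1}/40]$ linearly onto $[0,\ell_{k+1}/40]$. Elsewhere it is the identity.

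This map displaces points by at most $2b_k$, and its Lipschitz constant is at most $(1-80\Lambda_k^{-\eta})^{-1}$. Let $\Pi_k=\pi_{k-1}\circ\dots\circ\pi_0$, with $\Pi_0$ the identity. Since $\sum_k\Lambda_k^{-\eta}\to0$ as $\ell_0\to\infty$,

$$\operatorname{Lip}\Pi_k\le1+\omega,\qquad|\Pi_kx-x|\le\omega\ell_k. \tag{2.2}$$

For a $j$-group $g$ with $j<k$, the map $\Pi_k$ is constant on the set

$$I_g=\{x:|\Pi_jx-x_g|\le2b_j\},$$

which contains the unit cells centered at the sites of $g$. Deleted groups are neutral, so for any $F$

$$(F\circ\Pi_k,q)=\sum_{x\in S_k}F(\Pi_kx)\,q_x. \tag{2.3}$$

The same holds if $F\circ\Pi_k$ is averaged over cells on both sides.

For a $k$-group $g$, let $U_g$ equal $1$ on $B(x_g,2\ell_k)$, vanish outside $B(x_g,b_k)$, and be linear in $\ln|x-x_g|$ in between. Let $u_g$ be the cell average of $U_g\circ\Pi_k$. Then $(u_g,q)=q(g)$.

By Jensen's inequality, the lattice energy of a cell average does not exceed the continuum Dirichlet integral. Using Eq. (2.2) we obtain

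$$\|\nabla u_g\|^2\le\frac{2\pi(1+\omega)^4\ln(2b_k/\ell_k)}{\ln^2(b_k/2\ell_k)}\le\frac{2\pi\beta}{a_k}. \tag{2.4}$$

If $\nabla u_g\neq0$ on a bond, both cells of that bond lie in $I_g$. Hence all the $\nabla u_g$, of all levels, have disjoint supports. For the same reason, $\nabla(F\circ\Pi_k)$ is orthogonal to $\nabla u_g$ for every group of level $j<k$.

### C. Conditional distribution

We call a function of neutral integer configurations positive definite if it is a superposition of waves $e^{i(\phi,q)}$ with nonnegative weights. Products of such functions are positive definite. So is the exponential of a nonpositive quadratic form. A summable positive definite function has a nonnegative Fourier transform.

Consider either the site weight $\kappa$, with $p=2y$, or the weight $\kappa_k(Q)=e^{-a_kQ^2}$, with $p=p_k$. Split it as

$$\kappa=\kappa^++\kappa^-,\qquad\kappa^-(Q)=(1-p)\delta_{Q,0}.$$

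The Fourier transforms satisfy $0\le\hat\kappa^+\le2p$ and $\hat\kappa\ge1-p$. Both parts are therefore positive definite, and $\hat\kappa^+\le3p\hat\kappa$ for $p\le1/3$. Passing to Fourier transforms, we find

$$\sum_q\Phi(q)\prod_{i=1}^n\kappa^+(q(g_i))\le(3p)^n\sum_q\Phi(q)\prod_{i=1}^n\kappa(q(g_i)) \tag{2.5}$$

for any sets $g_i$ and any summable positive definite $\Phi$.

The rules of Section II A keep a site or a group of charge $Q$ with probability exactly $\kappa^+(Q)/\kappa(Q)$. Thus Eq. (2.5) shows that $n$ given sites belong to $S_0$ with probability at most $(6y)^n$.

Now fix the history $\mathcal H_k=(S_0,\dots,S_k)$. The conditional distribution of $q$ is proportional to

$$\prod_x\kappa^\pm(q_x)\prod_{j<k}\prod_g\kappa_j^\pm(q(g))\;\exp\Big[-2\pi\beta(q,Gq)+\sum_{j<k}\sum_ga_j(u_g,q)^2\Big]. \tag{2.6}$$

Here $g$ runs over the $j$-groups, and the signs record what was kept and what was deleted. We have used the identity $(u_g,q)=q(g)$, valid wherever the products do not vanish.

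For neutral $q$ one has $(u,q)=(\nabla u,\nabla Gq)$. For functions with mutually orthogonal gradients, Bessel's inequality then gives

$$\sum_i\frac{(u_i,q)^2}{\|\nabla u_i\|^2}\le(q,Gq).$$

By Eq. (2.4), the exponent in Eq. (2.6) is a nonpositive form. It remains so after the terms $a_k(u_g,q)^2$ of the $k$-groups are added. We can therefore factor out $\kappa_k(q(g))$ for any $k$-groups and leave a summable positive definite function. Equation (2.5) yields

$$P(n\text{ given }k\text{-groups are all kept}\mid\mathcal H_k)\le(3p_k)^n. \tag{2.7}$$

Next let $h=F\circ\Pi_k$, where $F$ may depend on $\mathcal H_k$. Put $X=(h,q)$ and $\sigma^2=\|\nabla h\|^2/4\pi\beta$. By the same argument, the weight (2.6) equals $\Phi\, e^{-X^2/2\sigma^2}$ with $\Phi$ positive definite. The Fourier representation of the Gaussian shows that $\sum_q\Phi\,e^{-(X-X_0)^2/2\sigma^2}$ is largest at $X_0=0$. Completing the square, we get

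$$\langle e^{(h,q)}\mid\mathcal H_k\rangle\le\exp\big(\|\nabla h\|^2/8\pi\beta\big). \tag{2.8}$$

Without conditioning, the same proof gives Eq. (2.8) for any deterministic $h$. That case is the usual Gaussian domination.

### D. Renormalized fugacity

Call a point $x$ *$k$-occupied* if $S_k$ meets $B(x,\ell_k/20)$. We claim that for points at least $\ell_k/3$ apart

$$P(x_1,\dots,x_n\text{ are }k\text{-occupied})\le\ell_k^{-\gamma n}. \tag{2.9}$$

For $k=0$ the probability is at most $(C\ell_0^2y)^n$, which suffices when $y_*$ is small.

To pass to level $k+1$, choose a site $z_i\in S_{k+1}$ in each disc $B(x_i,\ell_{k+1}/20)$. There are two possibilities. The first is that $z_i$ belongs to a $k$-group that was kept. Otherwise $S_k\cap B(z_i,\ell_k/2)$ is not a group. Then there is a second site of $S_k$ whose distance from $z_i$ lies between $\ell_k/2$ and $\ell_k/2+\ell_{k+1}/20$.

Replace these sites by the nearest points of a fixed net, at distance at most $\ell_k/20$. Each net point lies within $\ell_{k+1}/8$ of its $x_i$ and can be chosen in at most $C\Lambda_k^2$ ways. All the net points are $k$-occupied and at least $\ell_k/3$ apart. The induction hypothesis and Eq. (2.7) bound the probability by

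$$\big(C\Lambda_k^2\,p_k\ell_k^{-\gamma}+C\Lambda_k^4\ell_k^{-2\gamma}\big)^n\le\ell_{k+1}^{-\gamma n}.$$

The last step uses $(1-2\eta)\beta-2>\gamma$, $\eta(4+\gamma)<\gamma$, and the largeness of $\ell_0$. This proves Eq. (2.9).

A covering argument gives the form we shall need. For discs $B_i$ of radii $\rho_i\ge\ell_k$, which may coincide,

$$P\big(\exists\,z_i\in S_k\cap B_i\text{ pairwise more than }\ell_k/2\text{ apart}\big)\le\prod_iC(\rho_i/\ell_k)^2\ell_k^{-\gamma}. \tag{2.10}$$

Thus $\ell^{-\gamma}$ is a rigorous substitute for the renormalized fugacity $\ell^{2-\beta}$.

### E. Dressed charge

At a large scale $\rho$, we write $X\prec Y$ if, for every $\varepsilon>0$, the probability of $X>\rho^\varepsilon Y$ decays faster than any power of $\rho$. The decay is understood to be uniform in $L$, positions, levels, times and test functions.

Put $\theta=1/2+1/\beta$. For small $\eta$ we have $\theta(2+\gamma)>2$ and $\theta(1+\eta)<1$. Appendix A 1 deduces from Eq. (2.10) that

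$$\sup_{t\le\rho^3}|S_j(t)\cap B(x,10\rho)|\prec1\qquad\text{if }\rho^\theta\le\ell_j\le\rho. \tag{2.11}$$

From now on $k$ is the last level with $\ell_k\le r^{1-\eta}$, so that $\ell_k\ge r^{1-2\eta}$. We write $W=W_k$ and $R_1=r^{1+3\eta}$. For small $\eta$, Eq. (2.11) applies with $j=k$ and $\rho=R_1$.

Let $f$ be supported in $B(R_1)$, with $\operatorname{Lip}f\le1/r$. Then

$$P(|W(f)|>1/10)\le r^{4-2\beta+O(\eta)}. \tag{2.12}$$

To prove this, put $B_j=B(2R_1+2\ell_{j+1})$. Let $E_j$ be the event that $S_j\cap B_j$ has diameter above $\ell_j$. By Eq. (2.10),

$$\sum_{j\ge k}P(E_j)\le\sum_{j\ge k}C\Big(\frac{R_1+\ell_{j+1}}{\ell_j}\Big)^4\ell_j^{-2\gamma}\le r^{4-2\beta+O(\eta)} .$$

Suppose no $E_j$ occurs. We may assume that $g=S_k\cap B_k$ meets $B(R_1)$, since otherwise $W(f)=0$. Then $g$ is a $k$-group.

If $q(g)\ne0$, the group is kept. The set $S_{k+1}\cap B_{k+1}$ then contains $g$ and has diameter at most $\ell_{k+1}$. It therefore lies in $B_k$ and equals $g$. Repeating the argument, we reach the last level, where $B_j$ is the whole torus. There $q(g)\neq0$ contradicts neutrality. Hence $q(g)=0$, so $|W(f)|\le|g|\ell_k/r\prec r^{-\eta}$, and Eq. (2.12) follows.

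We also need to bound the polarization of the deleted groups. Call a site $w$ *free* if $\operatorname{dist}(w,S_j)>20\ell_j$ for all $j\le k$. For $1\le s_1<s_2\le r^{3/2}$ put

$$f_{w;s_1,s_2}(x)=\int_{s_1}^{s_2}\frac{ds}{s}\,\mathbf 1(|x-w|\le s).$$

Appendix A 2 shows that for each such $f$, outside an event of probability $r^{-A}$,

$$|(f,q)-(f\circ\Pi_k,q)|\le\frac{\eta\ln r}{20}\qquad\text{if }s_1\ge10\ell_k\text{ or }w\text{ is free}. \tag{2.13}$$

## III. Large Pairs

### A. Diffusive bound

Let $\rho^\theta\le\ell_j\le\rho$ and $\tau\le\rho^2$. Let $f$ be supported in a disc of radius $\rho$, with $\operatorname{Lip}f\le1$. We prove that

$$\sup_{t\le\tau}|W_j(f,t)-W_j(f,0)|\prec\ell_j+\rho^\alpha\sqrt\tau \tag{3.1}$$

holds with $\alpha=0$. We first obtain it with $\alpha=2$ and then lower $\alpha$ repeatedly.

For $j'>j$, Eq. (2.11) and the neutrality of deleted groups give $|W_{j'}(f)-W_j(f)|\prec\ell_{j'}$ at all relevant times. It is therefore enough to treat the lowest admissible $j$, for which $\ell_j\le\rho^{\theta(1+\eta)}$.

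Our tool is the forward–backward martingale decomposition [13]. Suppose that the left-hand side of Eq. (3.1) is $\prec b$ for a time $t_0\ge\rho^{-4}$. We claim that for the time $\tau$ it is then

$$\prec b\,(1+\sqrt{\tau/t_0}). \tag{3.2}$$

Fix $\xi$ and consider the reversible chain $q_i=q(it_0)$. Let $d(q,q')$ be the increment of $W_j(f)$ from $q$ to $q'$, replaced by zero if its modulus exceeds $\rho^\varepsilon b$. It is antisymmetric. Let $\bar d(q)$ be the mean of $d(q_0,q_1)$ given $q_0=q$. The sums

$$M=\sum_{i=1}^n[d(q_{i-1},q_i)-\bar d(q_{i-1})],\qquad M'=\sum_{i=1}^n[d(q_i,q_{i-1})-\bar d(q_i)]$$

are martingales in forward and in reversed time, respectively. They satisfy

$$2\sum_{i=1}^nd(q_{i-1},q_i)=M-M'+\bar d(q_0)-\bar d(q_n).$$

By Azuma's inequality, each of $|M|,|M'|$ exceeds $\rho^{2\varepsilon}b\sqrt n$ with probability at most $2\exp(-\rho^{2\varepsilon}/8)$. The number of time steps is polynomial in $\rho$, so a union bound removes the truncation and gives Eq. (3.2).

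To begin, take $t_0=\rho^{-2}$. The number of jumps during this time within distance $\rho$ of the support of $f$ is $\prec1$. Each jump changes $q^{(j)}$ by a neutral distribution of diameter at most $\ell_j$, carried by $\prec1$ sites. Thus $b=\ell_j$, and Eq. (3.2) gives Eq. (3.1) with $\alpha=2$.

Now assume Eq. (3.1) with some $0<\alpha\le2$. For a small $\sigma>0$ put

$$s=\rho^\sigma\ell_j,\qquad t_0=\ell_j^2s^{-2\alpha}.$$

Take a partition of unity $\chi_i$ with bounded overlap, supports of radius $s$, and $\operatorname{Lip}\chi_i\le C/s$. Let $\Delta=q^{(j)}(t)-q^{(j)}(0)$ with $t\le t_0$. Applying Eq. (3.1) at the scale $s$, we get $|(\chi_i,\Delta)|\prec\rho^{-\sigma}$ for all $\chi_i$ within distance $2\rho$ of the support of $f$.

Link two sites carrying $\Delta$ if they lie in the support of the same $\chi_i$. Consider a connected class meeting the support of $f$. By Eq. (2.11), it contains $\prec1$ sites and has diameter $\prec s$. Its total charge is a sum of $\prec1$ terms $(\chi_i,\Delta)$. With overwhelming probability this integer is smaller than one in modulus, and so it vanishes.

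It follows that $|(f,\Delta)|\prec s$. Equation (3.2) with $b=s$ then bounds the left-hand side of Eq. (3.1) by $\rho^\sigma(\ell_j+s^\alpha\sqrt\tau)$. Since $\sigma$ is arbitrary, $\alpha$ may be replaced by $\theta(1+\eta)\alpha$. Iteration gives Eq. (3.1) for every $\alpha>0$, and therefore for $\alpha=0$.

### B. Insertion of a pair

We now add a pair $v=\delta_w-\delta_z$ to a background $\tilde q$ distributed according to $\mu$, keeping $\xi$ unchanged. In this subsection and the next, free sites refer to the background. Let $\mathcal G$ be the event that $S_k(\tilde q)$ misses $B(10R_1)$ and that

$$\mu(\tilde q+v)=\mu(\tilde q)\,|w-z|^{-2\beta}r^{O(\eta)} \tag{3.3}$$

for all distinct free $w,z\in B(3R_1)$. Appendix A 3 shows that $P(\mathcal G)\to1$.

Appendix B 1 shows that, at fixed $\xi$, a given configuration arises from at most $(R_1/d)^2r^{O(\eta)}$ such insertions with $d\le|w-z|<2d$. We combine this with Eq. (3.3) and sum over dyadic $d$. For any $\Phi(q,\xi)\ge0$ the result is

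$$\Big\langle\mathbf 1_{\mathcal G}\sum_{w\ne z}\Phi(\tilde q+\delta_w-\delta_z)\Big\rangle\le r^{2\beta+O(\eta)}\langle\Phi\rangle, \tag{3.4}$$

where the sum runs over free sites in $B(3R_1)$.

Call $x$ *remote* if $\operatorname{dist}(x,S_j(\tilde q))>\ell_{j+1}$ for all $j<k$. By Eq. (2.10), a given site fails to be remote with probability at most $\sum_jC\ell_j^{2\eta-\gamma}\le\omega$.

Choose a site $x$ uniformly in $B(r/2)$ and a site $z$ uniformly in the ring $R_1\le|z|\le2R_1$. Condition on $\mathcal G$ and on both sites being remote, an event of probability at least $1/2$. Both sites are then free. Put $q=\tilde q+\delta_x-\delta_z$, and denote the resulting average by $\langle\dots\rangle_*$.

There are at least $r^4$ choices of $(x,z)$, so Eq. (3.4) gives

$$\langle\Phi(q)\rangle_*\le r^{2\beta-4+O(\eta)}\langle\Phi\rangle. \tag{3.5}$$

By locality, in this ensemble

$$W(f)=f(0)\quad\text{if }f\text{ is constant on }B(r)\text{ and vanishes outside }B(R_1/2). \tag{3.6}$$

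### C. Lifetime

Here we assume Eq. (1.4). Let $F(q,\xi)$ take the values $0$ and $1$, with $\langle F\rangle\le r^{4-2\beta+O(\eta)}$. Let $F_\tau(q)$ be its mean after a time $\tau$ for the process started from $q$. We show that

$$\langle F_\tau(q)\rangle_*\le1/2\qquad\text{for a suitable }\tau=r^{2+O(\eta)}. \tag{3.7}$$

We use the method of canonical paths [14]. Put

$$\Phi(q)=\sum_{q'}c(q,q')[F_\tau(q')-F_\tau(q)]^2 .$$

The spectral decomposition and the inequality $2\lambda e^{-2\lambda\tau}\le1/\tau$ give $\langle\Phi\rangle\le\langle F\rangle/\tau$.

Appendix B 2 constructs a random self-avoiding lattice path from $z$ to $x$ through free sites in $B(3R_1)$. The probabilities $\varpi(w)$ that it visits $w$ satisfy $\sum_w\varpi(w)^2\le C\ln r$.

Move the positive charge back along this path until it annihilates. This turns $q$ into $\tilde q$. By Eqs. (1.4) and (3.3), every step has a rate of at least $r^{-O(\eta)}$. Averaging over the path and using the Cauchy–Schwarz inequality, we find

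$$[F_\tau(q)-F_\tau(\tilde q)]^2\le r^{O(\eta)}\sum_{w\ne z}\Phi(\tilde q+\delta_w-\delta_z),$$

with $w$ as in Eq. (3.4). There are at least $r^2$ choices of $z$, so that equation yields

$$\big\langle[F_\tau(q)-F_\tau(\tilde q)]^2\big\rangle_*\le r^{2\beta-2+O(\eta)}\langle F\rangle/\tau\le r^{2+O(\eta)}/\tau .$$

Finally, $\langle F_\tau(\tilde q)\rangle_*\le2\langle F\rangle\to0$. This proves Eq. (3.7). We may take $\tau$ to be a multiple of $r^2$.

## IV. Correlation Functions

### A. A single loop

We first relate $\Gamma$ to the dressed charge. Put $r_*=r^{1+\vartheta\eta}$ and write

$$\Gamma=(f_{\rm in},q)+(f_*,q),\qquad f_{\rm in}=\frac{f_{0;r,r_*}}{\eta\ln r},\qquad f_*=\frac{f_{0;r_*,R}}{\eta\ln r}.$$

Since $\|\nabla f_{\rm in}\|^2\le C\vartheta/(\eta\ln r)$, Gaussian domination gives

$$P(|(f_{\rm in},q)|>1/20)\le2r^{-\eta/C\vartheta}.$$

We fix $\vartheta\le1/20$ so small that this is below $r^{-A}$.

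To the second term we apply Eq. (2.13). By Eqs. (2.2), (2.3) and (2.11), we also have $|(f_*\circ\Pi_k,q)-W(f_*)|\prec r^{-\eta}$. Hence

$$P(|\Gamma-W(f_*)|>1/8)\le3r^{-A}. \tag{4.1}$$

This event depends only on the charges in $B(2R)$, so Eq. (1.5) extends the estimate to all $t\le r^2$. During that time Eq. (3.1), with $\rho=R_1$, shows that $W(f_*)$ changes by $\prec r/r_*=r^{-\vartheta\eta}$. Thus, outside an event of probability $r^{5-A}=r^{-(m+1)\beta}$,

$$|\Gamma(t)-W(f_*,0)|\le1/6\qquad\text{for all }0\le t\le r^2. \tag{4.2}$$

When Eq. (4.2) holds, it has three consequences.

First, $N(t)\ne0$ requires $|W(f_*,0)|\ge1/3$. By Eq. (2.12), the latter has probability at most $r^{4-2\beta+O(\eta)}$.

Second, every nonzero $N(t)$ has the sign of $W(f_*,0)$. A product of an even number of factors $N(t_i)$ is therefore nonnegative.

Third, $N(t)=1$ throughout the interval if $W(f_*,0)=1-\vartheta$. By Eqs. (3.5) and (3.6), this equality has probability at least $r^{4-2\beta-O(\eta)}$.

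The exceptional event is negligible in comparison, so both probability estimates of statement (a) are proved.

Large values of $N$ play no role. Always $|N|\le r^3$, and Gaussian domination gives $|N|\le\ln r$ except with a probability smaller than any power of $r$. The contribution of an event $E$ to a moment of fixed order $n'$ is thus bounded in modulus by

$$(\ln r)^{n'}P(E)+O(r^{-\infty}). \tag{4.3}$$

Together with the three consequences above, this gives both bounds in Eq. (1.7).

We also obtain a bound for the circulation itself, without smoothing or rounding. Let $\bar Q(s)$ be the average of $Q(t,0,s)$ over $0\le t\le r^2$. When $N(t)=1$ throughout, the time average of $\Gamma$ is at least $1/2$. Jensen's inequality then gives, for all $n$ at once,

$$\frac1{\eta\ln r}\int_r^R\frac{ds}{s}\,\langle\bar Q(s)^{2n}\rangle\ge4^{-n}\,r^{4-2\beta-O(\eta)}. \tag{4.4}$$

### B. Separated loops

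Suppose $N(t_i,x_i)\ne0$ for $m$ separated loops, with all $t_i\in[0,r^2]$. If Eq. (4.2) holds for each loop, then $S_k(0)$ meets every disc $B(x_i,R)$. By Eq. (2.10), the total probability is at most

$$\big[C(R/\ell_k)^2\ell_k^{-\gamma}\big]^m+mr^{-(m+1)\beta}\le r^{-m(\beta-2)+O(m\eta)} .$$

With Eq. (4.3), this proves statement (b). The upper bound in statement (c) follows from Eq. (4.3) and the bound on $P(N\ne0)$ for one loop.

For the lower bound, put $D=r^{1+2\eta}$ and introduce radial functions $f_1,\dots,f_m$. The function $f_i$ equals $1$ for $|x|\le3iD$, vanishes for $|x|\ge(3i+1)D$, and is linear in $|x|$ in the ring between.

Let $F=1$ if $|W(f_i)|>1/10$ for some $i$, and $F=0$ otherwise. By Eq. (2.12), the estimate (3.7) applies to $F$. Equations (3.5) and (3.6) then show that the event

$$W(f_i,0)=1,\qquad|W(f_i,\tau)|\le1/10\qquad(i=1,\dots,m) \tag{4.5}$$

has probability at least $r^{4-2\beta-O(\eta)}$.

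Observe the gas at the $r^{O(\eta)}$ multiples of $r^2$ in $[0,\tau]$. Fix a net of mesh $\ell_k$ in $B(R_1)$, which has $r^{O(\eta)}$ points. At these times we require the following:

1. The bounds (2.11) and (3.1) hold with an allowance $r^{\eta/2}$. In particular, each $W(f_i)$ changes by $o(1)$ between successive times.
2. The inequality $|\Gamma-W(f_*)|\le1/8$ holds for the loop centered at each net point.
3. The set $S_k\cap B(R_1)$ contains no three sites pairwise more than $\ell_k/2$ apart.

By Eqs. (4.1) and (2.10), these requirements fail with probability at most $r^{-3(\beta-2)+O(\eta)}$. For small $\eta$ this is negligible against the probability of the event (4.5).

On what remains of that event, for each $i$ there is an observation time $t_i$ with $0.4\le W(f_i)\le0.6$. At this time $S_k\cap B(R_1)$ is covered by two discs of radius $\ell_k/2$, with centers $z_1,z_2$. Split it accordingly into two parts, of which one may be empty. Their integer charges $Q_1,Q_2$ are at most $r^{\eta/2}$ in modulus, and

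$$W(f_i)=Q_1f_i(z_1)+Q_2f_i(z_2)+o(1).$$

If $|z_1-z_2|>2R$, we use the fact that one of the two terms is not an integer. After relabeling, $Q_1\ne0$ and $z_1$ lies in the $i$-th ring.

If $|z_1-z_2|\le2R$, label the parts so that $|Q_1|\ge|Q_2|$. Then $W(f_i)=(Q_1+Q_2)f_i(z_1)+o(1)$. Hence $Q_1+Q_2\neq0$, and again $z_1$ lies in the $i$-th ring.

Let $x_i$ be the net point nearest to $z_1$. For the loop centered there,

$$W(f_*)=(1-\vartheta)(Q_1+\lambda Q_2)+o(1),\qquad0\le\lambda\le1,$$

with $\lambda=0$ in the first case. In both cases $|Q_1+\lambda Q_2|\ge1$, so $N(t_i,x_i)\ne0$. The centers are near different rings and are therefore more than $3R$ apart.

There are only $r^{O(m\eta)}$ possible lists $(t_i,x_i)_{i\le m}$. For at least one of them, all the $N(t_i,x_i)$ are nonzero with probability at least $r^{4-2\beta-O(m\eta)}$. This completes the proof of statement (c).

## V. Discussion

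Our main results are Eqs. (1.7)–(1.9). The first of them gives

$$\Psi_{2n}/\Psi_2^n=r^{(n-1)(2\beta-4)+O(n\eta)}.$$

This is the intermittency ratio of Ref. [5], now obtained with every many-pair process included. It holds for all rates satisfying Eq. (1.3). It also comes with a statement about individual histories: the circulation keeps the value $1$ for the whole time $r^2$ with a probability of the same power-law order as that of being nonzero at all.

Equations (1.8) and (1.9) show that the enhancement for separated loops is a dynamical effect. For $m\ge3$, non-simultaneous correlations can exceed simultaneous ones by the factor $r^{(m-2)(\beta-2)-O(m\eta)}$. The enhancement is absent up to the time $r^2$ and present by the time $r^{2+O(\eta)}$. To this accuracy, the diffusive time scale of a large pair is derived from the many-body dynamics.

The scope of the proof is limited in several ways. It concerns the lattice gas with detailed balance, so the Magnus force is not included. Every $\beta>2$ is allowed, but the admissible fugacity decreases as $\beta\to2$. We obtain exponents and not amplitudes, and we do not resolve the difference between the bare and the renormalized $\beta$. Equation (1.9) concerns squared circulations and the most favorable arrangement of loops and times.

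Finally, the upper bounds refer to the quantized circulation (1.6). For the unrounded circulation we have only the lower bound (4.4), which excludes decay exponents growing without limit with the order. A matching upper bound would require a rate of relaxation for the polarization of the small pairs, and we have not proved one.

## Appendix A: Static estimates

### 1. Number of surviving sites

Apply Eq. (2.10) to $n+1$ copies of $B(x,10\rho)$. Except with probability $(C\rho^{2-\theta(2+\gamma)})^{n+1}$, the sites of $S_j$ in this disc are covered by $n$ discs of radius $\ell_j$ centered at sites.

Next let $\rho^\varepsilon\le\ell_i<\ell_j$. In the same way, the sites of $S_i$ in a given disc of radius $\ell_{i+1}$ are covered by $n$ discs of radius $\ell_i$, except with probability $(C\ell_i^{2\eta-\gamma})^{n+1}$. There are at most $C\rho^2$ relevant centers. For large $n$, the total exceptional probability is below any prescribed power of $\rho$.

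The number $J$ of levels between $\rho^\varepsilon$ and $\rho$ is bounded independently of $\rho$. Descending through them, we cover $S_j\cap B(x,10\rho)$ by $n^{J+1}$ discs of radius at most $\rho^{2\varepsilon}$. The set thus has at most $Cn^{J+1}\rho^{4\varepsilon}$ sites. Locality and Eq. (1.5) extend this bound to all $t\le\rho^3$, which gives Eq. (2.11).

### 2. Polarization of deleted groups

Let $f=f_{w;s_1,s_2}$ and $X_j=(f\circ\Pi_j,q)$. For a $j$-group $g$, take a cutoff $\chi_g$ equal to $1$ on $B(x_g,2\ell_j)$ and to $0$ outside $B(x_g,3\ell_j)$, with $\operatorname{Lip}\chi_g\le1/\ell_j$.

If $x\in g$, then $\Pi_{j+1}x=x_g$. If $x\in S_j$ belongs to no $j$-group, then $\Pi_{j+1}x=\Pi_jx$. Since both maps are constant on previously deleted groups,

$$X_{j+1}-X_j=(F_j\circ\Pi_j,q),\qquad F_j=\sum_g\,[f(x_g)-f]\chi_g .$$

Let $Y_j$ equal this increment if $s_1\ge10\ell_k$ or $\operatorname{dist}(w,S_j)>20\ell_j$, and zero otherwise. The condition is determined by $\mathcal H_j$. Under it, the Lipschitz constant of $f$ on $B(x_g,3\ell_j)$ is at most $C/(\ell_j+|x_g-w|)$, and it vanishes for $|x_g-w|>2r^{3/2}$. The centers are more than $\ell_{j+1}/20$ apart. Therefore

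$$\|\nabla(F_j\circ\Pi_j)\|^2\le\sum_{|x_g-w|\le2r^{3/2}}\frac{C\ell_j^2}{(\ell_j+|x_g-w|)^2}\le C(1+\Lambda_j^{-2}\ln r).$$

By Eq. (2.8), $\langle e^{\lambda Y_j}\rangle\le e^{\lambda^2\sigma_j^2/2}$ for all real $\lambda$, where $\sigma_j=C(1+\Lambda_j^{-1}\sqrt{\ln r})$. Hölder's inequality gives the same bound for $\sum_{j<k}Y_j$, with $\sigma=\sum_{j<k}\sigma_j$.

The number of levels grows only as $\ln\ln r$, so $\sigma\le\omega\sqrt{\ln r}$ for large $r$. Thus Eq. (2.13) is violated with probability at most $2r^{-\eta^2/800\omega^2}$. This is below $r^{-A}$ if $\ell_0$ is large.

### 3. Energy of an inserted pair

By Eq. (2.10), $S_k(\tilde q)$ misses $B(10R_1)$ with probability tending to one. Assume that it does. Free sites are empty, so

$$\mu(\tilde q+v)/\mu(\tilde q)=y^2\exp[-2\pi\beta(v,Gv)-4\pi\beta(Gv,\tilde q)].$$

Since $y$ is fixed, Eq. (3.3) follows from Eq. (1.2) once we know that $|(Gv,\tilde q)|\le\eta\ln r$.

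Put $h=(f_{w;1,6R_1}-f_{z;1,6R_1})/2\pi$ and $d=|w-z|$. Then $(h,v)=\pi^{-1}\ln d$. The discs of radius $d/2$ about $w$ and $z$ together contribute $\pi^{-1}\ln d+O(1)$ to $\|\nabla h\|^2$, and the rest of the lattice contributes $O(1)$. Consequently,

$$\|\nabla(Gv-h)\|^2=(v,Gv)-2(h,v)+\|\nabla h\|^2=O(1).$$

By Gaussian domination, $|(Gv-h,\tilde q)|\le\frac12\eta\ln r$ for all $w,z$, except with a probability smaller than any power of $r$.

By Eq. (2.3), $(h\circ\Pi_k,\tilde q)=0$. We apply Eq. (2.13) at all sites of $B(3R_1)$, which fails with probability at most $r^{3-A}$. It gives $|(h,\tilde q)|\le\frac12\eta\ln r$ for all free $w,z$. Hence $P(\mathcal G)\to1$.

## Appendix B: Geometry of free sites

### 1. Recognizing an inserted pair

Suppose that

$$\tilde q+\delta_w-\delta_z=\tilde q'+\delta_{w'}-\delta_{z'},$$

where each pair of sites is free in its own background. Let $|w-z|\ge d$, and let both $|w-w'|$ and $|z-z'|$ be at most $\min(d/4,\ell_k)$. We show that $w=w'$. The proof that $z=z'$ is the same.

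If $0<|w-w'|\le3\ell_0$, then $\tilde q'_w=1$, and $w'$ is not free in $\tilde q'$. For larger separations choose $j<k$ with $3\ell_j<|w-w'|\le3\ell_{j+1}$. The sites $w',z,z'$ are then all farther than $3\ell_j$ from $w$.

Since $w$ is free in $\tilde q$, locality shows that $S_j(\tilde q')\cap B(w,2\ell_j)$ lies in $B(w,\ell_j/5)$ and has total charge $1$. A $j$-group meeting this set must coincide with it, so the set is not deleted. Thus $S_{j+1}(\tilde q')$ has a site within $4\ell_{j+1}$ of $w'$. Again $w'$ is not free, which is a contradiction.

Now divide $B(3R_1)$ into boxes of diameter $\min(d/4,\ell_k)$. An insertion producing a given configuration, with $d\le|w-z|<2d$, is determined by the boxes containing $w$ and $z$. Since $d/\ell_k\le6r^{5\eta}$, there are at most $(R_1/d)^2r^{O(\eta)}$ such pairs of boxes.

### 2. Paths between remote sites

Let $x$ be remote. A point $w$ with $|w-x|\le\ell_{j+1}/2$ is unaffected by the factors $\pi_i$ of $\Pi_k$ with $i\ge j$. Taking the smallest such $j$ and using Eq. (2.2), we obtain

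$$\Pi_kx=x,\qquad|\Pi_kw-x|\ge|w-x|/2. \tag{B1}$$

For $|w-x|>\ell_k/2$ the inequality follows from Eq. (2.2) directly. The same relations hold for a remote $z$.

Join $z$ to $x$ by two straight segments. Choose their common vertex uniformly on the perpendicular bisector, within $|x-z|/2$ of the midpoint. A disc of bounded radius at distance $s$ from $\{x,z\}$ meets this broken line with probability at most $C/(1+s)$.

The images under $\Pi_k$ of the sets $I_g$ of levels $j<k$ form a finite set. Over its complement $\Pi_k$ is a homeomorphism. By Eq. (B1), the finite set contains neither $x$ nor $z$, so the broken line avoids it almost surely. The preimage of the broken line is therefore a curve from $z$ to $x$ that avoids every such $I_g$. It stays well inside $B(3R_1)$.

On the event $\mathcal G$, every site of $S_j$ in $B(10R_1)$ belongs to a group of some level $i$ with $j\le i<k$. The curve keeps a distance of more than $b_i+1\ge20\ell_j+1$ from that group. Hence all sites whose closed cells meet the curve are free. These sites contain a self-avoiding lattice path from $z$ to $x$.

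The image of a cell under $\Pi_k$ has bounded diameter. Equation (B1) thus gives

$$\varpi(w)\le\frac{C}{1+\operatorname{dist}(w,\{x,z\})}.$$

Summing over $B(3R_1)$, we obtain $\sum_w\varpi(w)^2\le C\ln r$.
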